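\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pH}{{}^p\!H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
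\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Constituents of parabolic induction]{Constituents of parabolic induction and Lusztig's nilpotent varieties: counterexamples in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapid and M\'inguez conjectured a geometric description of the irreducible subquotients of a product of irreducible representations of general linear groups over a non-archimedean local field. When at most one factor is non-rigid, it says that an irreducible component of Lusztig's nilpotent variety contributes precisely when it contains the direct sum of the components of the factors. We disprove both implications. The first counterexample has two rigid factors, and the second has a cuspidal factor. We also prove the conjecture for products of interleaved ladder representations.
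\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$. A basic problem in the smooth representation theory of the groups $\GL_m(F)$ is to decompose a product $\pi_1\times\dots\times\pi_k$ (normalized parabolic induction) of irreducible representations. In principle Kazhdan--Lusztig polynomials give the answer. They do so as an alternating sum, however, from which it is hard to see which representations actually occur.

Through Zelevinsky's classification \cite{Zel80}, the relevant irreducible representations $\pi(C)$ are labelled by the irreducible components $C$ of Lusztig's nilpotent varieties of type $A$. The points of these varieties are modules over a preprojective algebra. Geiss and Schr\"oer \cite{GS} proposed that direct sums of modules should govern products of representations. Lapid and M\'inguez \cite{LM25} developed this idea, using the generic extension $C_1*C_2$ of Aizenbud and Lapid \cite{AL}.

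Several conjectures of \cite{LM25} have recently been confirmed, in whole or in part. Droschl \cite{Dro} showed that if $C_1$ is rigid, that is, has an open orbit, then $\pi(C_1)\times\pi(C_1)$ is irreducible and $\pi(C_1*C_2)$ is the socle of $\pi(C_1)\times\pi(C_2)$ for every $C_2$. The socle formula for rigid multisegments without repeated segments is due to Lapid and M\'inguez \cite{LM26}. Aoki \cite{Aok} proved the conjecture of Mellit recorded in \cite[\S6]{LM25}.

The most far-reaching conjecture of \cite{LM25}, which its authors present as speculative, describes \emph{all} the irreducible subquotients of a product \cite[Conjecture 9.2]{LM25}. If at most one of $C_1,\dots,C_k$ is non-rigid, it predicts that
\begin{equation}\label{eq:pred}
\pi(C)\text{ is a subquotient of }\pi(C_1)\times\dots\times\pi(C_k)
\iff C\supseteq C_1\oplus\dots\oplus C_k.
\end{equation}
Our main result is that \emph{both implications in \eqref{eq:pred} are false}, already for $k=2$.

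The implication from left to right fails for a representation of $\GL_{16}(F)$ induced from two factors with rigid components (Theorem \ref{thm:A}). The example is derived from Leclerc's reducible square \cite{Lec}, whose geometry was analyzed in \cite{GS}. It also gives a negative answer to the question, raised in \cite[\S9]{LM25}, whether the inclusion in \eqref{eq:pred} can be detected by dimensions of $\Hom$ spaces (Corollary \ref{cor:hom}).

The implication from right to left fails for a representation of $\GL_{24}(F)$ with a character of $\GL_1(F)$ as one of its two factors (Theorem \ref{thm:B}). This is the more serious failure. It persists if $C$ is enlarged to the singular support of its intersection complex, which is the obvious way to accommodate the first example. Moreover, this implication would have shown that $\pi(C_1*C_2)$ is always a subquotient of $\pi(C_1)\times\pi(C_2)$; compare the use of the first part of \cite[Conjecture 5.3]{GS} in \cite[\S5]{LM25}. That route is now closed. We do not settle the statement about $C_1*C_2$ itself.

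In the positive direction, we prove \eqref{eq:pred} for the products of interleaved ladders that were put forward as a test case in \cite[\S9]{LM25} (Theorem \ref{thm:C}).

The paper is organized as follows. Notation and known facts are collected in \S\ref{sec:prelim}, and the results are formulated in \S\ref{sec:results}. The first counterexample is verified in \S\ref{sec:A}. The second has a geometric half, an explicit degeneration of modules (\S\ref{sec:incl}), and a representation-theoretic half, a sign argument with perverse sheaves (\S\ref{sec:mult}). Ladders are treated in \S\ref{sec:ladders}, and \S\ref{sec:final} contains complements and open questions. No computer calculation is used.

\section{Components and representations in type $A_n$}\label{sec:prelim}

We keep the notation of \cite{LM25} and work over $\C$.

\subsection{}
Let $Q$ be the quiver $1\to2\to\dots\to n$ and let $V=\oplus_{i=1}^nV_i$ be a graded vector space. The group $G_V=\prod_i\GL(V_i)$ acts on the space $R_Q(V)$ of operators $T_+$ of degree $1$. The orbits $O_\m$ are indexed by multisegments $\m$, that is, formal sums of segments $[a,b]$. We write $M_Q(\m)$ for the corresponding representation of $Q$.

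For $\Delta=[a,b]$ and $\Gamma=[c,d]$, write $\Delta\prec\Gamma$ if $a<c\le b+1\le d$. The space $\Ext^1_Q(M_Q(\Delta),M_Q(\Gamma))$ is one-dimensional if $\Delta\prec\Gamma$, and is zero otherwise. The space $\Hom_Q(M_Q(\Gamma),M_Q(\Delta))$ is one-dimensional if $a\le c\le b\le d$, and is zero otherwise. In particular, for $\m=\sum_i\Delta_i$,
\begin{equation}\label{eq:codim}
\operatorname{codim}O_\m=\#\{(i,j)\mid\Delta_i\prec\Delta_j\}.
\end{equation}

The nilpotent variety $\Lambda(V)$ consists of the commuting pairs $(T_+,T_-)$ of operators of degrees $1$ and $-1$. Its points are modules over the preprojective algebra $\Pi$. For a fixed $T_+\in O_\m$, the possible $T_-$ form the conormal space to $O_\m$, whose dimension is \eqref{eq:codim}. The irreducible components of $\Lambda(V)$ are the sets
\[
\lambda_Q(\m)=\overline{\{(T_+,T_-)\in\Lambda(V)\mid T_+\in O_\m\}}.
\]
We denote by $C_1\oplus\dots\oplus C_k$ the closure of the set of modules isomorphic to $x_1\oplus\dots\oplus x_k$ with $x_i\in C_i$. A module $x$ is rigid if $\Ext^1_\Pi(x,x)=0$. Its orbit is then open in $\Lambda(V)$, and the component containing it is called rigid.

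We need three standard facts. First, if $x$ and $y$ have graded dimensions $d$ and $e$, then \cite[Lemma 1]{CB}
\begin{equation}\label{eq:CB}
\dim\Ext^1_\Pi(x,y)=\dim\Hom_\Pi(x,y)+\dim\Hom_\Pi(y,x)-(d,e),
\end{equation}
where $(d,e)=\sum_i(2d_ie_i-d_ie_{i+1}-d_{i+1}e_i)$. In particular, the left-hand side is symmetric in $x$ and $y$. Second, if $x'$ is a submodule of $x$, then $x'\oplus x/x'$ lies in the orbit closure of $x$. Third, we have the following result of Crawley-Boevey and Schr\"oer.

\begin{lemma}[{\cite[Theorem 1.3]{CBS}}]\label{lem:open}
Let $S\subseteq\Lambda(V')\times\Lambda(V'')$ be an open $G_{V'}\times G_{V''}$-stable subset such that $\Ext^1_\Pi(x',x'')=0$ for all $(x',x'')\in S$. Then the modules having a submodule $x'$ with quotient $x''$, for some $(x',x'')\in S$, form an open subset of $\Lambda(V'\oplus V'')$.
\end{lemma}

A \emph{ladder} is a multisegment $\m=\sum_{i=1}^r[a_i,b_i]$ with $a_1<\dots<a_r$ and $b_1<\dots<b_r$. Let $x(\m)$ be the module with basis $e^i_j$, $a_i\le j\le b_i$, where $e^i_j$ has degree $j$ and
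\[
T_+e^i_j=e^i_{j+1},\qquad T_-e^i_j=e^{i-1}_{j-1}.
\]
Symbols outside the stated range are zero. This module is rigid and lies in $\lambda_Q(\m)$ \cite[\S2.5]{LM25}.

\subsection{}
Let $Z(\m)$ and $\zeta(\m)$ be Zelevinsky's irreducible and standard representations, built from the characters $|\cdot|^i$ of $\GL_1(F)$. Set $\pi(\lambda_Q(\m))=Z(\m)$. In the Grothendieck ring, which is commutative, we have $\zeta(\m)\times\zeta(\n)=\zeta(\m+\n)$. Moreover, $Z(\m+\n)$ is a subquotient of $Z(\m)\times Z(\n)$.

Let $\IC_\n$ be the simple perverse sheaf attached to $O_\n$. Its stalk cohomology is concentrated in degrees congruent to $\dim O_\n$ modulo $2$. By the $p$-adic analogue of the Kazhdan--Lusztig conjecture, the total dimension of a stalk is a multiplicity in a standard representation (see \cite{Zel85,CG,Hen}). Thus, writing $\chi$ for the Euler characteristic,
\begin{equation}\label{eq:KL}
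[\zeta(\fk):Z(\n)]=\dim H^*\bigl((\IC_\n)_{M_Q(\fk)}\bigr)
=(-1)^{\dim O_\n}\chi\bigl((\IC_\n)_{M_Q(\fk)}\bigr).
\end{equation}

\section{The conjecture and the main results}\label{sec:results}

Let $C_i$ be an irreducible component of $\Lambda(V^i)$, $i=1,\dots,k$, and let $C$ be an irreducible component of $\Lambda(\oplus_iV^i)$. Direct sum embeds $C_1\times\dots\times C_k$ in $\Lambda(\oplus_iV^i)$.

\begin{conjecture}[{Lapid--M\'inguez \cite[Conjecture 9.2]{LM25}}]\label{conj}
The representation $\pi(C)$ is a subquotient of $\pi(C_1)\times\dots\times\pi(C_k)$ exactly when some irreducible component of $C\cap(C_1\times\dots\times C_k)$ dominates each $C_i$.
\end{conjecture}

If at most one $C_i$ is non-rigid, this is the equivalence \eqref{eq:pred}.

\begin{theorem}\label{thm:A}
Let $n=5$, $C_i=\lambda_Q(\m_i)$ and $C=\lambda_Q(\fp)$, where
\begin{align*}
\m_1&=[2,4]+[3,3],\\
\m_2&=2[1,2]+[2,4]+[3,3]+2[4,5],\\
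\fp&=[1,4]+[2,5]+[1,2]+[2,3]+[3,4]+[4,5].
\end{align*}
Then $C_1$, $C_2$ and $C$ are rigid, and $\pi(C)$ is a subquotient of $\pi(C_1)\times\pi(C_2)$, but $C\not\supseteq C_1\oplus C_2$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $n=7$, $C_1=\lambda_Q(\m)$, $C_2=\lambda_Q([3,3])$ and $C=\lambda_Q(\fq)$, where
\begin{align*}
\m&=2[1,4]+[2,6]+[4,6]+[4,5]+[5,5]+2[6,7],\\
\fq&=[1,4]+[1,6]+[2,7]+[3,5]+[4,6]+[6,7].
\end{align*}
Then $C\supseteq C_1\oplus C_2$, but $\pi(C)$ is not a subquotient of $\pi(C_1)\times\pi(C_2)$.
\end{theorem}

In Theorem \ref{thm:B}, $C_2$ is the single point $x([3,3])$ and $\pi(C_2)=|\cdot|^3$. Together, the two theorems disprove both directions of Conjecture \ref{conj}.

For the positive result, let $1\le k\le r$ and $n=2r$. For $w\in S_r$ and $1\le i\le k$ put
\[
\n_w=\sum_{j=1}^r[w(j),j+r],\qquad
\n_i=\sum_{1\le j\le r,\ j\equiv i\bmod k}[j,j+r].
\]

\begin{theorem}\label{thm:C}
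Suppose that $w$ has no decreasing subsequence of length $k+1$. Then $Z(\n_w)$ is a subquotient of $Z(\n_1)\times\dots\times Z(\n_k)$, and
\[
\lambda_Q(\n_w)\supseteq\lambda_Q(\n_1)\oplus\dots\oplus\lambda_Q(\n_k).
\]
\end{theorem}

No other multisegment has either property (see \cite{Gur20} and the last example of \cite{LM25}). Hence Conjecture \ref{conj} holds for these products. The first assertion was known for $k=2$ \cite{Gur21}, and was checked by computer for $r\le8$ in \cite{LM25}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Let $\fl=[1,2]+[2,4]+[3,3]+[4,5]$ be Leclerc's multisegment. Its graded dimension is $d=(1,2,2,2,1)$. Leclerc \cite{Lec} showed that in the Grothendieck ring
\begin{equation}\label{eq:Lec}
Z(\fl)\times Z(\fl)=Z(2\fl)+Z(\fp).
\end{equation}
Consider the ladders
\[
\fa=[1,2]+[2,4]+[4,5],\qquad\fb=[1,2]+[3,3]+[4,5].
\]
They satisfy $\fa+\fb=\m_2$ and $\fa+[3,3]=\fb+[2,4]=\fl$. Put
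\[
y=x(\fa)\oplus x([3,3]),\qquad y'=x(\fb)\oplus x([2,4]).
\]

\begin{lemma}\label{lem:ext}
We have $\Ext^1_\Pi(y,y')=0$.
\end{lemma}

\begin{proof}
Both modules have underlying representation $M_Q(\fl)$. Choose a basis $a_1,a_2$; $b_2,b_3,b_4$; $c_3$; $d_4,d_5$ adapted to the four segments, with subscripts indicating degrees. The nonzero values of $T_-$ on this basis are
\begin{align*}
y&:\quad d_4\mapsto b_3,\quad d_5\mapsto b_4,\quad b_2\mapsto a_1,\quad b_3\mapsto a_2,\\
y'&:\quad d_4\mapsto c_3,\quad c_3\mapsto a_2.
\end{align*}
An endomorphism of $M_Q(\fl)$ is a linear combination of the projections to the four segments and the two maps $b_2\mapsto a_2$ and $d_4\mapsto b_4$. Let $t_a,t_b,t_c,t_d$ be the coefficients of the projections. Suppose that the endomorphism is a $\Pi$-homomorphism $y\to y'$ or $y'\to y$. Testing compatibility with $T_-$ on $d_4$, $b_2$ and $c_3$ gives $t_a=t_b=t_c=t_d=0$. Hence both $\Hom$ spaces have dimension at most $2$. Since $(d,d)=4$, the lemma follows from \eqref{eq:CB}.
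\end{proof}

Set $x_1=x([2,4])\oplus x([3,3])$ and $x_2=x(\fa)\oplus x(\fb)$. Then $x_i\in C_i$ and $x_1\oplus x_2\cong y\oplus y'$. By Lemma \ref{lem:ext} and the rigidity of the modules attached to ladders, $x_1$ and $x_2$ are rigid.

We have $\pi(C_1)=Z([2,4])\times Z([3,3])$, since neither segment precedes the other. We also have $\pi(C_2)=Z(\fa)\times Z(\fb)$. Indeed, as $\Ext^1_\Pi(x(\fa),x(\fb))=0$, the products of $Z(\fa)$ and $Z(\fb)$ in the two orders both have socle $Z(\fa+\fb)$ \cite[Theorem 6.5]{LM25}. For ladders this implies irreducibility \cite[Theorem 4.1.B]{LM25}. Therefore, in the Grothendieck ring,
\[
\pi(C_1)\times\pi(C_2)=\bigl(Z(\fa)\times Z([3,3])\bigr)\times\bigl(Z(\fb)\times Z([2,4])\bigr).
\]
Each parenthesis contains $Z(\fl)$. By \eqref{eq:Lec}, the product contains $Z(\fp)=\pi(C)$.

It remains to show that $y\oplus y'\notin C$. The modules
\[
P=x([1,4]+[2,5]),\qquad P'=x([1,2]+[2,3]+[3,4]+[4,5])
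\]
are indecomposable and projective, of graded dimension $d$ \cite[\S2.5]{LM25}. Hence $C$ is rigid and is the orbit closure of $P\oplus P'$. Note that $T_-^2=0$ on $P$ and $T_+^2=0$ on $P'$. On $y$, by contrast, $T_+^2b_2=b_4$ and $T_-^2d_4=a_2$.

Let $S$ be the set of pairs $(x',x'')$ of modules of graded dimension $d$ such that $\Ext^1_\Pi(x',x'')=0$ and neither $T_+^2$ nor $T_-^2$ vanishes on $x'$. It is open and contains $(y,y')$. Suppose that $y\oplus y'\in C$. By Lemma \ref{lem:open}, $P\oplus P'$ has a submodule $x'$ with quotient $x''$ such that $(x',x'')\in S$. By the symmetry of \eqref{eq:CB}, this extension splits. The Krull--Schmidt theorem then gives $x'\cong P$ or $x'\cong P'$. Both are excluded by the definition of $S$, and the theorem is proved.

\section{Proof of Theorem \ref{thm:B}: the inclusion}\label{sec:incl}

In this section we show that $\lambda_Q(\fq)\supseteq\lambda_Q(\m)\oplus\lambda_Q([3,3])$. A general module in $\lambda_Q(\m)$ encodes a configuration of subspaces of $\C^4$. By solving a quadratic equation, we find an extension of $x([3,3])$ by this module which can be deformed so that $T_+$ acquires type $\fq$.

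\subsection{Modules from diagrams}
By a \emph{diagram} $X$ we mean vector spaces $D,E,W_2,\dots,W_6$ together with linear maps
\[
W_2\to W_3\to W_4\to W_5\to W_6,\qquad f:D\to W_5,\qquad g:W_5\to E.
\]
Define a graded vector space
\[
\Phi(X)=(E_1\oplus\dots\oplus E_4)\oplus(W_2\oplus\dots\oplus W_6)\oplus(D_6\oplus D_7),
\]
where the $E_j$ are copies of $E$, the $D_j$ are copies of $D$, and subscripts indicate degrees.

The operator $T_+$ preserves the three parentheses. It acts by the identity maps $E_j\to E_{j+1}$ and $D_6\to D_7$ and by the given maps $W_j\to W_{j+1}$. It vanishes on $E_4$, $W_6$ and $D_7$. The operator $T_-$ is given by the composites
\[
W_j\to W_5\xrightarrow{g}E_{j-1}\quad(2\le j\le5),\qquad
D_j\xrightarrow{f}W_5\to W_{j-1}\quad(j=6,7),
\]
and vanishes on $W_6$ and on the $E_j$. These operators commute. Thus $\Phi$ is an exact functor from diagrams to $\Pi$-modules.

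Let $W$ be four-dimensional. Fix subspaces $F_1\subset F_3$ of dimensions $1$ and $3$, and a plane $R$ with $R\cap F_1=0$ and $R+F_3=W$. Let $X_0$ be a diagram with $\dim D=\dim E=2$ and
\[
(W_2,W_3,W_4,W_5,W_6)=(F_1,F_1,F_3,W,W/R),
\]
with the natural maps between these spaces. The representation of $Q$ underlying $\Phi(X_0)$ is $M_Q(\m)$.

The relations $\prec$ in $\m$ are as follows. Each copy of $[1,4]$ precedes each of $[2,6]$, $[4,6]$, $[4,5]$, $[5,5]$, and each of these four precedes each copy of $[6,7]$. There are no others, so
\begin{equation}\label{eq:16}
\operatorname{codim}O_\m=16.
\end{equation}
The pairs $(f,g)$ also form a space of dimension $16$, so they account for all the operators $T_-$ commuting with $T_+$. It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\Phi(X_0)\oplus x([3,3])\in\lambda_Q(\fq)\quad\text{for general }(f,g).
\end{equation}
As $\GL(W)$ is transitive on the triples $(F_1,F_3,R)$ above, we may take all the data $(f,g,R,F_1\subset F_3)$ to be general.

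\subsection{A special extension}
The planes $\operatorname{Im}f$, $\operatorname{Ker}g$ and $R$ are pairwise complementary. Hence we can write $W=H\otimes L$ with $\dim H=\dim L=2$ and
\[
\operatorname{Im}f=h\otimes L,\qquad\operatorname{Ker}g=h'\otimes L,\qquad R=r\otimes L,
\]
where $h,h',r\in H$ are pairwise independent. The line $F_1$ is spanned by a tensor of rank two. We use it to identify $L$ with $H$ in such a way that $F_1$ is the line of skew-symmetric tensors. Then $F_3/F_1$ is a general plane in $W/F_1=\Sym^2H$.

Such a plane meets the cone of squares in two lines. So there is a nonzero $v\in H$ with $v^2\in F_3/F_1$. By generality, $v$ is not proportional to $h$, $h'$ or $r$, and $F_3/F_1\ne vH$. Put $F_2=F_1+\C\,v\otimes v$. Let $X$ be the diagram obtained from $X_0$ by replacing $W_3=F_1$ with $W_3=F_2$. Then $\Phi(X_0)$ is a submodule of $\Phi(X)$ with quotient $x([3,3])$. Thus \eqref{eq:goal} will follow from
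\begin{equation}\label{eq:goal2}
\Phi(X)\in\lambda_Q(\fq).
\end{equation}

Fix a linear form $\gamma$ on $H$ with kernel $\C h'$. Let $Y$ and $Y'$ be the diagrams with $D=E=\C$, $W_5=H$, $W_6=H/\C r$, $f(1)=h$, $g=\gamma$, and
\[
(W_2,W_3,W_4)=(0,\C v,\C v)\ \text{ for }Y,\qquad
(W_2,W_3,W_4)=(\C v,\C v,H)\ \text{ for }Y'.
\]
We claim that there is an exact sequence
\begin{equation}\label{eq:YY}
0\to Y\to X\to Y'\to0.
\end{equation}
The spaces $D$, $E$, $W_5$, $W_6$ of $X$ and the maps between them are obtained from those of $Y$ by tensoring with $L$. We filter them by $\C v\subset L$. The subspace $N=H\otimes v$ satisfies
\[
N\cap F_1=0,\qquad N\cap F_2=N\cap F_3=\C\,v\otimes v,
\]
because $N$ maps isomorphically onto $vH\ne F_3/F_1$. In $W/N=H\otimes(L/\C v)$, the image of $F_1$ and of $F_2$ is $v\otimes(L/\C v)$, and the image of $F_3$ is everything. This proves \eqref{eq:YY}.

It is essential for the next step that $Y$ and $Y'$ involve the \emph{same} four lines in $H$.

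\subsection{The deformation}
We mark the summands and operators of $\Phi(Y')$ with primes. Let $e_j$, $d_j$, $e'_j$, $d'_j$ be the standard basis vectors of $E_j$, $D_j$, $E'_j$, $D'_j$, and write $w\mapsto\bar w$ for the map $H\to H/\C r$.

In the basis $(v,r)$ of $H$, write $h$ as the column $(h_1,h_2)^t$ and $\gamma$ as the row $(\gamma_1,\gamma_2)$. All four entries are nonzero. Define
\[
\sigma=h_1h_2\,(\gamma_2,-\gamma_1)^t\in H,\qquad
\tau=\gamma_1\gamma_2\,(h_2,-h_1)\in H^*.
\]
The entries of $\sigma$ and $\tau$ are nonzero, and $\gamma(\sigma)=\tau(h)=0$. The endomorphism $\kappa=\sigma\gamma-h\tau$ of $H$ has zero diagonal entries. Thus $\kappa(v)=\alpha r$ and $\kappa(r)=\beta v$ for some scalars $\alpha$ and $\beta$.

Define maps $S_\pm:\Phi(Y')\to\Phi(Y)$ of degree $\pm1$ by
\begin{align*}
S_+&:\quad e'_4\mapsto\sigma\in W_5,&&W'_5\ni w\mapsto\tau(w)d_6,\\
S_-&:\quad W'_6\ni\bar v\mapsto\alpha r\in W_5,&&W'_j\ni r\mapsto-\beta v\in W_{j-1}\quad(j=4,5).
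\end{align*}
They vanish on all the remaining basis vectors. In particular, $S_-$ kills $v\in W'_j$ for $2\le j\le5$.

\begin{lemma}\label{lem:cocycle}
We have $T_+S_-+S_+T'_-=T_-S_++S_-T'_+$.
\end{lemma}

\begin{proof}
For $w=w_1v+w_2r\in W'_5$, the two sides are
\[
-\beta w_2v+\gamma(w)\sigma\qquad\text{and}\qquad\tau(w)h+\alpha w_1r.
\]
They agree because $\kappa(w)=\alpha w_1r+\beta w_2v$. For $w\in W'_4$, both sides equal $-\beta w_2v\in W_4$. On $e'_4$, $d'_6$ and $\bar v\in W'_6$, the identity reduces to $\gamma(\sigma)=0$, $\tau(h)=0$ and $\bar r=0$, respectively. On the other basis vectors all four terms vanish.
\end{proof}

The chain $(W_j)$ of $Y$ is $M_Q([3,6]+[5,5])$, and that of $Y'$ is $M_Q([2,6]+[4,5])$. None of these four segments precedes another. Hence the image of \eqref{eq:YY} under $\Phi$ splits over $Q$. Choose a splitting, and regard $S_\pm$ as operators on $\Phi(X)$ which vanish on $\Phi(Y)$. By Lemma \ref{lem:cocycle}, the operators $T_++tS_+$ and $T_-+tS_-$ on $\Phi(X)$ commute for every $t\in\C$.

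Let $t\ne0$. Under $T_++tS_+$, the space $\Phi(X)$ is the direct sum of the following four pieces.
\begin{enumerate}
\item The chain $(E_j)$ of $Y$, which has type $[1,4]$.
\item The chain $(D'_j)$ of $Y'$, which has type $[6,7]$.
\item The sum of the chains $(E'_j)$ and $(W_j)$. Here $e'_1$ survives to degree $6$, since $\sigma_1\ne0$. The vector $t\sigma_1v-e'_3$ of degree $3$ maps to $-t\sigma_2r\ne0$ in degree $5$, and then to zero. The type is $[1,6]+[3,5]$.
\item The sum of the chains $(W'_j)$ and $(D_j)$. Here $v\in W'_2$ survives to degree $7$, since $\tau_1\ne0$. The vector $\tau_1r-\tau_2v\in W'_4$ maps to $-\tau_2\bar v\ne0$ in degree $6$, and then to zero. The type is $[2,7]+[4,6]$.
\end{enumerate}
Thus $T_++tS_+\in O_\fq$, and the deformed module belongs to $\lambda_Q(\fq)$. Letting $t\to0$ gives \eqref{eq:goal2}, and with it the inclusion in Theorem \ref{thm:B}.

\section{Proof of Theorem \ref{thm:B}: the multiplicity}\label{sec:mult}

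Let $\rho=Z([3,3])$. We prove that $[Z(\m)\times\rho:Z(\fq)]=0$ by expressing this multiplicity as the negative of another multiplicity.

We first count the relations $\prec$ in $\fq$. They are
\begin{gather*}
[1,4]\prec[2,7],\,[3,5],\,[4,6];\qquad[1,6]\prec[2,7],\,[6,7];\\
[3,5]\prec[4,6],\,[6,7];\qquad[4,6]\prec[6,7].
\end{gather*}
Therefore
\begin{equation}\label{eq:8}
\operatorname{codim}O_\fq=8.
\end{equation}

\subsection{A vector bundle of rank two}
Let $V'$ have the graded dimension of $\m$, namely $(2,3,3,5,4,4,2)$. Let $V=V'\oplus\C e$ with $\deg e=3$. Denote by $U\subseteq R_Q(V')$ the open set where $T_+:V'_2\to V'_3$ is bijective and $T_+:V'_3\to V'_4$ is injective. It contains $O_\m$. Let
\[
p:\cV\to U
\]
be the vector bundle of rank two with fibre $V'_4/T_+V'_3$, and let $s$ be its zero section.

For $(T_+,y)\in U\times V'_4$, let $T_+^y\in R_Q(V)$ be the extension of $T_+$ which sends $e$ to $y$. Its orbit depends only on the image of $(T_+,y)$ in $\cV$. Let $\cO\subseteq\cV$ be the locus where this orbit is $O_\fq$. It is non-empty. Any isomorphism between two of the representations $T_+^y$ preserves $V'$, because $V'_3=T_+V_2$. It follows that $\cO$ is a single orbit of $G_{V'}\times\C^\times$. Let $\cF$ be the simple perverse sheaf on $\cV$ attached to $\cO$.

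The subvariety $U\times V'_4$ of $R_Q(V)$ is transversal to all the $G_V$-orbits. Indeed, its normal space is $\Hom(V'_2,\C e)$. The subspace $\Hom(V'_3,\C e)$ of the Lie algebra of $G_V$ maps onto it, because $T_+:V'_2\to V'_3$ is bijective. Consequently, both maps
\[
R_Q(V)\longleftarrow G_V\times U\times V'_4\longrightarrow\cV
\]
are smooth, and the inverse images of $O_\fq$ and $\cO$ coincide. So $\cO$ has codimension $8$ in $\cV$, and the pullbacks of $\IC_\fq$ and $\cF$ agree up to a shift.

This has two consequences. By \eqref{eq:16} and \eqref{eq:8},
\begin{equation}\label{eq:even}
\dim\cO-\dim O_\m=(\dim U+2-8)-(\dim U-16)=10.
\end{equation}
By \eqref{eq:KL}, for every $\fk$ with $O_\fk\subseteq U$,
\begin{equation}\label{eq:stalk}
[\zeta(\fk)\times\rho:Z(\fq)]=[\zeta(\fk+[3,3]):Z(\fq)]
=(-1)^{\dim\cO}\chi\bigl((s^*\cF)_{M_Q(\fk)}\bigr).
\end{equation}

\begin{lemma}\label{lem:perv}
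The complex $s^*\cF[-1]$ is a perverse sheaf on $U$.
\end{lemma}

\begin{proof}
The functor $s^*$ is right $t$-exact, and $s_*\pH^0(s^*\cF)$ is the largest quotient of $\cF$ supported on the zero section \cite[\S1.4]{BBD}. The set $\cO$ misses the zero section, since $[3,3]$ is not a segment of $\fq$. As $\cF$ is simple, $\pH^j(s^*\cF)=0$ for $j\ge0$.

Since $\cF$ is equivariant under scaling of the fibres, the contraction principle gives $s^*\cF\cong p_*\cF$ (see \cite{Spr}). The map $p$ is smooth with connected fibres of dimension two. Hence $\pH^j(p_*\cF)=0$ for $j<-2$, and $p^*\bigl(\pH^{-2}(p_*\cF)\bigr)[2]$ is a subobject of $\cF$ \cite[\S\S4.2.4--4.2.6]{BBD}. If this subobject were nonzero, it would equal $\cF$, and $\overline{\cO}$ would be a union of fibres of $p$.

To exclude this, take a point of $\cO$. Its image in $U$ has type
\[
[1,4]+[1,6]+[2,7]+[4,5]+[4,6]+[6,7].
\]
The same fibre contains the point for which $y$ is the generator of the segment $[4,6]$. There the rank of $(T_+^y)^3:V_3\to V_6$ is $3$. On $\cO$ this rank is $2$, so the point is not in $\overline{\cO}$. Thus $\pH^{-2}(p_*\cF)=0$, and only the degree $-1$ remains.
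\end{proof}

\subsection{The sign}
The perverse sheaf of Lemma \ref{lem:perv} is $G_{V'}$-equivariant, and the stabilizers of $G_{V'}$ on $U$ are connected. Its composition factors are therefore restrictions of sheaves $\IC_\n$ with $O_\n\subseteq U$. Let $a_\n\ge0$ be their multiplicities. From \eqref{eq:stalk} and \eqref{eq:KL} we obtain, whenever $O_\fk\subseteq U$,
\begin{equation}\label{eq:sign}
[\zeta(\fk)\times\rho:Z(\fq)]
=-\sum_{\n:\,O_\n\subseteq U}(-1)^{\dim\cO-\dim O_\n}\,a_\n\,[\zeta(\fk):Z(\n)].
\end{equation}
Since $U$ is open, the classes $\zeta(\fk)$ with $O_\fk\subseteq U$ span the same subgroup of the Grothendieck group as the corresponding classes $Z(\fk)$. So \eqref{eq:sign} remains true with $Z(\m)$ in place of $\zeta(\fk)$. In view of \eqref{eq:even}, it reads
\[
[Z(\m)\times\rho:Z(\fq)]=-a_\m.
\]
The left-hand side is non-negative and the right-hand side is non-positive, so both vanish. This completes the proof of Theorem \ref{thm:B}.

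\section{Interleaved ladders}\label{sec:ladders}

We prove Theorem \ref{thm:C} by sorting the factors two at a time. This device is borrowed from the work of Lam, Postnikov and Pylyavskyy on Schur positivity \cite{LPP}.

For subsets $I,I'$ of $\{1,\dots,r\}$ of the same size, let $\m(I,I')$ be the ladder with set of beginnings $I$ and set of ends $r+I'$. For an ordered pair $(I,J)$ of disjoint subsets, list $I\cup J$ in increasing order. Let $I_*$ and $J_*$ consist of the elements in odd and in even positions, respectively. We call the passage from $(I,J)$ to $(I_*,J_*)$ \emph{sorting}.

\begin{proposition}\label{prop:sort}
Suppose that $I\cap J=I'\cap J'=\emptyset$, $|I|=|I'|$ and $|J|=|J'|$. Put $\fa=\m(I,I')$, $\fb=\m(J,J')$, $\fa_*=\m(I_*,I'_*)$ and $\fb_*=\m(J_*,J'_*)$.
\begin{enumerate}
\item Every irreducible subquotient of $Z(\fa)\times Z(\fb)$ is a subquotient of $Z(\fa_*)\times Z(\fb_*)$.
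\item The module $x(\fa_*)\oplus x(\fb_*)$ lies in the orbit closure of $x(\fa)\oplus x(\fb)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The beginnings are distinct, the ends are distinct, and every beginning is smaller than every end. The relevant multisegments are therefore indexed by permutations, and the multiplicities \eqref{eq:KL} depend only on these permutations \cite{Hen}. Every irreducible subquotient of a product of two ladders corresponds to a permutation with no decreasing subsequence of length $3$ \cite{Gur20}. All such permutations occur in the sorted product \cite{Gur21}; this is the known case $k=2$ of the first assertion of Theorem \ref{thm:C}.

(2) Consider the space with basis $e^i_j$, $i,j\in\Z$, and with operators $T_\pm$ given by the formulas of \S\ref{sec:prelim}. For a function $\phi:\Z\to\Z$ with increments $0$ or $1$, the vectors $e^i_j$ with $i\le\phi(j)$ span a subspace $L(\phi)$ stable under $T_\pm$. Adding a constant to $\phi$ amounts to relabelling the basis. We have $x(\fa)=L(\phi^+)/L(\phi^-)$, where
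\[
\phi^+(j)=\#\{a\in I\mid a\le j\},\qquad\phi^-(j)=\#\{b\in I'\mid b+r<j\}.
\]
Similarly, $x(\fb)=L(\psi^+)/L(\psi^-)$. For $c\in\Z$, intersection and sum give exact sequences
\[
0\to L(\min(\phi^\pm,\psi^\pm+c))\to L(\phi^\pm)\oplus L(\psi^\pm+c)\to L(\max(\phi^\pm,\psi^\pm+c))\to0.
\]
Take the quotient of the sequence with superscript $+$ by the one with superscript $-$. This exhibits $x(\fa)\oplus x(\fb)$ as an extension of two modules attached to ladders, so it degenerates to their direct sum.

We record the effect on the counting functions, normalized to vanish for $j\ll0$. The sums $\phi^\pm+\psi^\pm$ do not change. Let $\delta^\pm=\phi^\pm-\psi^\pm$. For $c=0$, listing the maximum first, $\delta^\pm$ is replaced by $|\delta^\pm|$. For $c=1$, listing the minimum first, it is replaced by $1-|\delta^\pm-1|$. After alternating these two operations finitely many times, both $\delta^+$ and $\delta^-$ take values in $\{0,1\}$. The resulting pair is $(\fa_*,\fb_*)$.
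\end{proof}

Now let $w$ be as in Theorem \ref{thm:C}. It is a union of $k$ increasing subsequences, some of which may be empty. Hence
\[
\n_w=\m(I_1,I'_1)+\dots+\m(I_k,I'_k)
\]
for two ordered partitions $(I_a)$ and $(I'_a)$ of $\{1,\dots,r\}$. Then $Z(\n_w)$ is a subquotient of the product of the $Z(\m(I_a,I'_a))$, and $\lambda_Q(\n_w)$ contains the direct sum of the $x(\m(I_a,I'_a))$. By Proposition \ref{prop:sort}, both properties persist if, for some $a<b$, we sort $(I_a,I_b)$ and $(I'_a,I'_b)$ simultaneously.

Let $N_a(j)=|I_a\cap\{1,\dots,j\}|$. Sorting replaces $N_a(j)$ and $N_b(j)$ by the ceiling and the floor of their average. A sorting that changes the partition therefore decreases the pair
\[
\Bigl(\sum_{a,j}N_a(j)^2,\ \sum_{a,j}aN_a(j)\Bigr)
\]
in the lexicographic order. So after finitely many steps we reach a partition with $N_1\ge\dots\ge N_k\ge N_1-1$. This is the partition into residue classes modulo $k$, and further sortings leave it unchanged. We continue until the same holds for $(I'_a)$. The ladders are then $\n_1,\dots,\n_k$. Since the modules $x(\n_i)$ are rigid, Theorem \ref{thm:C} follows.

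\section{Complements and questions}\label{sec:final}

Write $\hom_\Pi(C,C')$ for the minimum of $\dim\Hom_\Pi$ on $C\times C'$. An inclusion $C\supseteq C_1\oplus C_2$ implies that for every irreducible component $C'$
\begin{equation}\label{eq:hom}
\begin{aligned}
\hom_\Pi(C',C)&\le\hom_\Pi(C',C_1)+\hom_\Pi(C',C_2),\\
\hom_\Pi(C,C')&\le\hom_\Pi(C_1,C')+\hom_\Pi(C_2,C').
\end{aligned}
\end{equation}
Whether the converse holds is left open in \cite[\S9]{LM25}.

\begin{corollary}\label{cor:hom}
The rigid components of Theorem \ref{thm:A} satisfy \eqref{eq:hom} for every $C'$, although $C\not\supseteq C_1\oplus C_2$.
\end{corollary}

\begin{proof}
We use the notation of \S\ref{sec:A}. A general $u\in\lambda_Q(\fl)$ fits into an exact sequence $0\to u\to P\oplus P'\to u\to0$ (see \cite{GS} and \cite[Example 2.3]{LM25}). Hence
\[
\hom_\Pi(C',C)\le2\hom_\Pi(C',\lambda_Q(\fl)).
\]
On the other hand, $x_1\oplus x_2\cong y\oplus y'$ with $y,y'\in\lambda_Q(\fl)$. So for general $z\in C'$,
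\begin{align*}
\hom_\Pi(C',C_1)+\hom_\Pi(C',C_2)&=\dim\Hom_\Pi(z,y\oplus y')\\
&\ge2\hom_\Pi(C',\lambda_Q(\fl)).
\end{align*}
This proves the first inequality. The second is proved in the same way, with the arguments interchanged.
\end{proof}

\begin{remark}
Kashiwara and Saito \cite{KS} showed that $\lambda_Q(2\fl)$ lies in the singular support of $\IC_\fp$ (see also \cite{Lec}). The module $y\oplus y'$ belongs to $\lambda_Q(2\fl)$. Thus the example of Theorem \ref{thm:A} would disappear if, on the right-hand side of \eqref{eq:pred}, $C$ were replaced by the singular support of its intersection complex. That singular support contains $C$, so the modified criterion is still contradicted by Theorem \ref{thm:B}.
\end{remark}

\begin{remark}
The following heuristic, which plays no part in the proofs, led to Theorem \ref{thm:B}. The planes $F_2$ between $F_1$ and $F_3$ form a projective line. The two solutions of the quadratic equation in \S\ref{sec:incl} mark two points on it. Microlocally, $\IC_\fq$ should restrict to the rank-one local system with monodromy $-1$ around these points. The two points account for the inclusion of components. The multiplicity should be the dimension of the cohomology of the local system, and this cohomology is zero.
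\end{remark}

Two problems are not resolved by these examples.

\begin{question}
Does the implication from right to left in \eqref{eq:pred} hold when \emph{all} the $C_i$ are rigid? The component $C_1$ of Theorem \ref{thm:B} is not rigid, since the plane $F_3/F_1\subset\Sym^2H$ depends on two parameters.
\end{question}

\begin{question}
Is $\pi(C_1*C_2)$ a subrepresentation of $\pi(C_1)\times\pi(C_2)$ when neither $C_1$ nor $C_2$ is rigid, as predicted by \cite[Conjecture 5.1]{LM25}? By Theorem \ref{thm:B}, a proof must use more about $C_1*C_2$ than the fact that it contains $C_1\oplus C_2$.
\end{question}

\begin{thebibliography}{CBS02}

\bibitem[AL]{AL}
A. Aizenbud and E. Lapid, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties I: definition and properties}, arXiv:2103.12027.

\bibitem[Aok26]{Aok}
D. R. Aoki, \emph{On open Borel orbits in conormal bundles to Schubert cells}, arXiv:2610.35923.

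\bibitem[BBD82]{BBD}
A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[CG97]{CG}
N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, Boston, 1997.

\bibitem[CB00]{CB}
W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem[CBS02]{CBS}
W. Crawley-Boevey and J. Schr\"oer, \emph{Irreducible components of varieties of modules}, J. Reine Angew. Math. \textbf{553} (2002), 201--220.

\bibitem[Dro26]{Dro}
J. Droschl, \emph{Socle formulas and pole orders in type A via vanishing cycles}, arXiv:2612.02107.

\bibitem[GS05]{GS}
C. Geiss and J. Schr\"oer, \emph{Extension-orthogonal components of preprojective varieties}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1953--1962.

\bibitem[Gur20]{Gur20}
M. Gurevich, \emph{Decomposition rules for the ring of representations of non-Archimedean $GL_n$}, Int. Math. Res. Not. IMRN (2020), 6815--6855.

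\bibitem[Gur21]{Gur21}
M. Gurevich, \emph{Quantum invariants for decomposition problems in type $A$ rings of representations}, J. Combin. Theory Ser. A \textbf{180} (2021), 105431.

\bibitem[Hen07]{Hen}
A. Henderson, \emph{Nilpotent orbits of linear and cyclic quivers and Kazhdan--Lusztig polynomials of type A}, Represent. Theory \textbf{11} (2007), 95--121.

\bibitem[KS97]{KS}
M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

\bibitem[LPP07]{LPP}
T. Lam, A. Postnikov and P. Pylyavskyy, \emph{Schur positivity and Schur log-concavity}, Amer. J. Math. \textbf{129} (2007), 1611--1622.

\bibitem[LM25]{LM25}
E. Lapid and A. M\'inguez, \emph{A binary operation on irreducible components of Lusztig's nilpotent varieties II: applications and conjectures for representations of $\GL_n$ over a non-archimedean local field}, Pure Appl. Math. Q. (2025), arXiv:2111.05162.

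\bibitem[LM26]{LM26}
E. Lapid and A. M\'inguez, \emph{Socle formulas for rigid irreducible components of Lusztig's nilpotent varieties in type $A$}, arXiv:2610.26764.

\bibitem[Lec03]{Lec}
B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003), 95--104.

\bibitem[Spr84]{Spr}
T. A. Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem[Zel80]{Zel80}
A. V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups II. On irreducible representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\bibitem[Zel85]{Zel85}
A. V. Zelevinsky, \emph{Two remarks on graded nilpotent classes}, Russian Math. Surveys \textbf{40} (1985), 249--250.

\end{thebibliography}
\end{document}
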